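\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\newcommand{\LTL}{\textsl{LTL}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\Us}{\mathsf{U}_{s}}
\newcommand{\nxt}{\mathord{\raisebox{0.25ex}{\scriptsize$\bigcirc$}}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Qp}{\mathcal{Q}_p}
\newcommand{\D}{\mathcal{D}}
\newcommand{\TO}{\mathcal{O}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ext}[1]{[\![#1]\!]}
\newcommand{\sep}{\vartriangleright}
\newcommand{\gsep}{\blacktriangleright}
\newcommand{\PTime}{\textsc{P}}
\newcommand{\NP}{\textsc{NP}}
\newcommand{\PSpace}{\textsc{PSpace}}
\newcommand{\ExpTime}{\textsc{ExpTime}}
\newcommand{\NExpTime}{\textsc{NExpTime}}
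\newcommand{\ExpSpace}{\textsc{ExpSpace}}

\title{A Short Proof of the Complexity Classification\\ for Temporal Query-by-Example}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Temporal query-by-example asks whether some query in a given positive fragment of linear temporal logic \LTL{} holds in all positive data examples and in no negative one. Fortin, Konev, Ryzhikov, Savateev, Wolter and Zakharyaschev classified the complexity of this problem for seven query languages. We give a short, self-contained proof of their classification. One recursion, read off the truth condition for `until', serves all four branching languages, and two direct encodings of SAT give all the lower bounds. The same arguments also yield their data and combined complexity bounds under Horn \LTL-ontologies.
\end{abstract}

\section{Introduction}

Finding a query that agrees with labelled examples is a basic task in databases and knowledge representation. Its decision version for a query language $\Q$ is called \emph{query-by-example} (QBE):
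\begin{description}
\item[Given:] a pair $E=(E^+,E^-)$ of finite sets of data instances.
\item[Problem:] does some query in $\Q$ \emph{separate} $E$, that is, hold in every member of $E^+$ and in no member of $E^-$?
\end{description}
Fortin et al.~\cite{FKRSWZ23} studied QBE for timestamped data and queries built with $\land$ and the operators $\nxt$ (next), $\Diamond$ (eventually) and $\U$ (until).

\begin{example}\em
A server logs when a request is received ($R$), waits in a queue ($W$) and is answered ($A$). The logs $\{R(1),A(2)\}$ and $\{R(2),W(3),W(4),A(5)\}$ are labelled as correct, and $\{R(1),W(2),A(4)\}$ as faulty. The query $\Diamond(R\land\Diamond A)$ holds in all three. The stronger query $\Diamond(R\land(W\U A))$ separates the correct logs from the faulty one. \hfill$\dashv$
\end{example}

The central result of~\cite{FKRSWZ23} is the classification in Table~\ref{tab:free}. It covers three classes $\Qp[\cdot]$ of \emph{path} queries and four classes $\Q[\cdot]$ of \emph{branching} queries, all defined in Section~\ref{sec:prelim}. The marks $\mathsf b+$ and $\mathsf b-$ mean that $|E^+|$ and $|E^-|$, respectively, are at most a constant.

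\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c}
\hline
 & $\mathsf b+,\mathsf b-$ & $\mathsf b+$ & $\mathsf b-$ or unbounded\\\hline
$\Qp[\Diamond]$, $\Qp[\nxt,\Diamond]$ & in \PTime & \NP-complete & \NP-complete\\
$\Q[\Diamond]$, $\Q[\nxt,\Diamond]$ & in \PTime & in \PTime & \NP-complete\\
$\Qp[\U]$ & \NP-complete & \NP-complete & \NP-complete\\
$\Q[\Us]$ & in \PTime & in \PTime & \NP-hard, in \PSpace\\
$\Q[\U]$ & in \PSpace & in \PSpace & in \PSpace\\\hline
\end{tabular}
\caption{QBE without ontologies.}\label{tab:free}
\end{table}

The original proof imports \NP-hardness from subsequence problems~\cite{Fraser96,Maier78} and carries it to the other languages by a series of reductions between QBE problems. For $\U$-queries, it turns examples into transition systems and queries into trees, and relates separability to simulation. The class $\Q[\U]$ needs a second such construction, with pairs of sets as states and edges of two colours.

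Our proof needs no subsequence theorems, no reductions between QBE problems and no transition systems. It rests on two observations.
\begin{itemize}
\item If we ask when a \emph{set} of words can be separated from one word, then the truth condition for $\U$ is already a recursive algorithm (Lemma~\ref{lem:rec}). This gives every \PTime{} and \PSpace{} entry for the four branching classes.
\item The left argument of $\U$ is not tested on a step of length one. We therefore build negative examples with long blocks in which a query can be matched by such steps. One reduction then handles $\Diamond$, $\nxt$ and $\U$ together (Lemmas~\ref{lem:oneneg} and~\ref{lem:twopos}).
\end{itemize}
The whole proof is in Section~\ref{sec:free}, and the only result it quotes is the \NP-hardness of SAT. Section~\ref{sec:horn} reuses the same lemmas to obtain the results of~\cite{FKRSWZ23} on Horn ontologies: Table~\ref{tab:free} for data complexity and Table~\ref{tab:horn} for combined complexity.

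\begin{table}[ht]
\centering
\begin{tabular}{c|c}
\hline
$\Qp[\Diamond]$, $\Qp[\nxt,\Diamond]$, $\Q[\Diamond]$, $\Q[\nxt,\Diamond]$ & \PSpace-complete\\
$\Qp[\U]$ & \NExpTime-hard, in \ExpSpace\\
$\Q[\Us]$ & \PSpace-hard, in \ExpTime\\
$\Q[\U]$ & \PSpace-hard, in 2\ExpTime\\\hline
\end{tabular}
\caption{Combined complexity under Horn ontologies, with or without bounds on $|E^+|$ and $|E^-|$.}\label{tab:horn}
\end{table}

\section{Further Related Work}

The closest work since~\cite{FKRSWZ23} is by Jung et al.~\cite{JRWZ24} and by Ryzhikov, Wolter and Zakharyaschev~\cite{RWZ26}, who represent separating queries as paths in a product-like graph. The latter sharpen the top-left entry of Table~\ref{tab:free} to \textsc{NL}-completeness and use reductions from variants of SAT for path $\nxt\Diamond$-queries. Neither paper treats $\U$. Separation by formulas of bounded size is studied in~\cite{FL21,MFL23}.

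Several of our ingredients have earlier sources. The \NP{} upper bounds and the normal form behind them follow~\cite{FKRSWZ22,FKRSWZ23}. Our algorithm for path queries is a variant of those in~\cite{FKRSWZ23,JRWZ24,RWZ26}. Lemma~\ref{lem:rec} is in the spirit of the until-move in the game of Etessami and Wilke~\cite{EW00}, played with sets of structures as in~\cite{AI03}. Stretching or shifting a positive example, and concatenating negative ones, are devices from~\cite{FKRSWZ23}. Encoding a clause by the pattern of its falsifying assignments is classical; see~\cite{SM73,IOO21}. The clause words in Lemma~\ref{lem:oneneg} adapt a kind of gadget familiar from subsequence problems; cf.~\cite{Middendorf95,Fraser96}. Proposition~\ref{prop:can} on canonical models is known~\cite{AKKRWZ21,FKRSWZ23}, and we include its proof.

\section{Preliminaries}\label{sec:prelim}

A \emph{letter} is a finite set of atoms, and a \emph{word} is an infinite sequence $w=w[0]w[1]\dots$ of letters. Its suffix $w[i]w[i+1]\dots$ is denoted by $w_{\ge i}$. A finite sequence of letters is regarded as a word by appending $\emptyset^\omega$. A \emph{data instance} $\D$ is a finite set of facts $A(t)$, with $A$ an atom and $t\in\mathbb N$ written in unary. We identify $\D$ with the word whose letter at $t$ is $\{A\mid A(t)\in\D\}$.

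\emph{Queries} are built from atoms, $\top$ and $\bot$ using $\land$ and $\U$. We set $w\models A$ iff $A\in w[0]$, and
\[
w\models\lambda\U\psi\quad\text{iff}\quad\text{there is $j>0$ with $w_{\ge j}\models\psi$ and $w_{\ge i}\models\lambda$ whenever $0<i<j$.}
\]
We call such a $j$ a \emph{witness} and $\lambda$ the \emph{guard}. As usual, $\Diamond\psi=\top\U\psi$ and $\nxt\psi=\bot\U\psi$. The \emph{depth} of a query is the nesting depth of $\U$ in it. Every query is a conjunction of atoms, constants and queries $\lambda\U\psi$; these are its \emph{conjuncts}.

The four \emph{branching} classes differ only in the guards they allow:
\[
\Q[\Diamond]\colon\ \top;\qquad \Q[\nxt,\Diamond]\colon\ \top\text{ and }\bot;\qquad \Q[\Us]\colon\ \text{queries of depth }0;\qquad \Q[\U]\colon\ \text{all queries}.
\]
In each case the guards include $\top$ and, up to equivalence, are closed under $\land$. The class $\Qp[\U]$ consists of the \emph{path queries}
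\begin{equation}\label{eq:path}
\rho_0\land(\lambda_1\U(\rho_1\land(\lambda_2\U(\dots(\lambda_k\U\rho_k)\dots)))),
\end{equation}
where each $\rho_i$ is a conjunction of atoms and each $\lambda_i$ is a conjunction of atoms or $\bot$. We treat conjunctions of atoms as sets, with $\emptyset=\top$. The subclasses $\Qp[\nxt,\Diamond]$ and $\Qp[\Diamond]$ require $\lambda_i\in\{\top,\bot\}$ and $\lambda_i=\top$, respectively. Query~\eqref{eq:path} holds in $w$ iff it has a \emph{match}: positions $0=t_0<\dots<t_k$ such that $\rho_i\subseteq w[t_i]$ and $\lambda_i$ holds strictly between $t_{i-1}$ and $t_i$.

Queries are \emph{monotone}: if $w[i]\subseteq w'[i]$ for all $i$, then every query true in $w$ is true in $w'$. For a query $\lambda\U\psi$, the inclusions for $i>0$ suffice. By monotonicity, a query holds at $0$ in all models of $\D$, which is the semantics of~\cite{FKRSWZ23}, iff it holds in the word $\D$. We assume $E^+\ne\emptyset$, since otherwise a fresh atom separates $E$.

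\section{QBE without Ontologies}\label{sec:free}

\begin{theorem}[{\cite[Theorem~5]{FKRSWZ23}}]\label{thm:main}
All bounds in Table~\ref{tab:free} hold.
\end{theorem}

Let $S$ be the set of all suffixes of the examples in $E$, and let $\ext\psi=\{w\in S\mid w\models\psi\}$. The upper bounds use only that there are polynomially bounded numbers $n$ and $d$ with the following properties:
\begin{description}
\item[(S)] every example has at most $n$ distinct suffixes;
\item[(D)] if some $\Q$-query separates $E$, then one of depth at most $d$ does.
\end{description}
If $m$ is the largest timestamp plus one, we can take $n=m+1$ and $d=m$. Indeed, a subquery in the scope of $m$ temporal operators is only evaluated on $\emptyset^\omega$, so it can be replaced by its truth value there. For the tail of a separating path query this value is $\top$, because $E^+\neq\emptyset$.

By (S), every $w_{\ge j}$ with $w\in S$ and $j>0$ is among $w_{\ge1},\dots,w_{\ge n}$. So \emph{least witnesses are at most $n$}.

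\medskip\noindent
\textbf{Branching queries: \PTime{} and \PSpace.}
Fix a branching class $\Q$. For $X\subseteq S$ and $v\in S$, write $X\sep_e v$ if some $\Q$-query of depth at most $e$ is true in all words of $X$ and false in $v$. Write $X\gsep_e v$ if this query can be chosen among the guards allowed in $\Q$. As $\Q$ is closed under $\land$, $E$ is separable iff $E^+\sep_d v$ for all $v\in E^-$.

We have $X\sep_0v$ iff $X=\emptyset$ or $\bigcap_{w\in X}w[0]\not\subseteq v[0]$. The relation $X\gsep_ev$ never holds for $\Q[\Diamond]$. It means $X=\emptyset$ for $\Q[\nxt,\Diamond]$, $X\sep_0v$ for $\Q[\Us]$, and $X\sep_ev$ for $\Q[\U]$. Given $f\colon X\to[1,n]$, put
\[
X_f=\{w_{\ge f(w)}\mid w\in X\},\qquad X_{<f}=\{w_{\ge i}\mid w\in X,\ 0<i<f(w)\}.
\]

\begin{lemma}\label{lem:rec}
$X\sep_{e+1}v$ iff $X\sep_0v$ or there is $f\colon X\to[1,n]$ such that, for every $j\in[1,n]$,
\begin{equation}\label{eq:rec}
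X_f\sep_e v_{\ge j}\qquad\text{or}\qquad X_{<f}\gsep_e v_{\ge i}\ \text{ for some $i$ with }0<i<j.
\end{equation}
\end{lemma}
\begin{proof}
$(\Rightarrow)$ Some conjunct of the separating query is false in $v$. If it is an atom or a constant, then $X\sep_0v$. If it is $\lambda\U\psi$, let $f(w)$ be its least witness in $w\in X$. Then $\psi$ holds throughout $X_f$ and $\lambda$ throughout $X_{<f}$. No $j$ is a witness in $v$, which gives~\eqref{eq:rec}.

$(\Leftarrow)$ The case $X\sep_0v$ is trivial. Otherwise, for each $j$, pick a query or a guard as provided by~\eqref{eq:rec}. Let $\psi$ be the conjunction of the queries picked and $\lambda$ the conjunction of the guards picked. Then $\lambda\U\psi$ has the witness $f(w)$ in each $w\in X$. It has no witness $j\le n$ in $v$, so it is false in $v$.
\end{proof}

Run the lemma as a recursive procedure. The recursion has depth $d$, and each call stores only $X,v,e,f,i,j$. Hence QBE is in \PSpace{} for all four classes.

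If $\Q\ne\Q[\U]$, then $\gsep_e$ is decided without recursion. Since $|X_f|\le|X|$, all recursive calls have $|X|\le|E^+|$. For bounded $|E^+|$, there are thus polynomially many triples $(X,v,e)$, each with polynomially many functions $f$. Tabulating the answers puts QBE in \PTime.

\medskip\noindent
\textbf{Membership in \NP.}
Queries can be evaluated in polynomial time, so it suffices to find separators of polynomial size. For the path classes, (D) provides them: an atom not in $E$ cannot occur in any $\rho_i$, and a guard containing such an atom can be replaced by $\bot$.

For $\Q[\Diamond]$ and $\Q[\nxt,\Diamond]$, call $\beta=\rho_0\land\nxt\rho_1\land\dots\land\nxt^\ell\rho_\ell$ a \emph{block} of \emph{span} $\ell$, where the $\rho_i$ are sets of atoms. A \emph{chain} is a query $\beta_0\land\Diamond(\beta_1\land\dots\land\Diamond\beta_k)$ with blocks $\beta_i$.

\begin{lemma}\label{lem:chain}
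Every satisfiable $\Q[\nxt,\Diamond]$-query is equivalent to a conjunction of chains of no greater depth. For a $\Q[\Diamond]$-query, blocks of span $0$ suffice.
\end{lemma}
\begin{proof}
We use induction on the query; atoms, $\top$ and $\land$ are trivial. The operator $\nxt$ commutes with $\land$ and $\Diamond$, so it can be pushed into the blocks. For $\Diamond$, write a conjunction of chains as $\beta\land\bigwedge_i\Diamond\chi_i$, with a block $\beta$ and chains $\chi_i$. Then
\[
\textstyle\Diamond(\beta\land\bigwedge_i\Diamond\chi_i)\ \equiv\ \Diamond\beta\land\bigwedge_i\Diamond(\beta\land\Diamond\chi_i),
\]
because the first future occurrence of $\beta$ serves all $i$ at once.
\end{proof}

Apply the lemma to a separator of depth at most $d$, and keep one false chain for each negative example. These chains hold in $E^+$ and so use only atoms of $E$. Their conjunction is a separator of polynomial size.

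\medskip\noindent
\textbf{Path $\nxt\Diamond$-queries: \PTime.}
Up to equivalence, the $\Qp[\nxt,\Diamond]$-queries are those of the form
\begin{equation}\label{eq:blocks}
\beta_0\land\nxt^{\ell_0}\Diamond(\beta_1\land\nxt^{\ell_1}\Diamond(\dots\Diamond(\beta_k\land\nxt^{\ell_k}\top)\dots)),
\end{equation}
where $\beta_i$ is a block of span $\ell_i$. For $\Qp[\Diamond]$, all spans are $0$. Call a block \emph{saturated} if there are positions $t_w$, for $w\in E^+$, such that each of its sets $\rho_i$ equals $\bigcap_{w\in E^+}w[t_w+i]$. By (S), we may take all $t_w<n$.

Given a separator, fix a match in every positive example and enlarge each block to the saturated block at its matched positions. The new query is stronger and still true in $E^+$, so it separates $E$. Thus we only need saturated blocks of span at most $d$, and there are at most $(d+1)n^{|E^+|}$ of them.

Suppose $\psi$ is $\top$ or begins with $\Diamond$. Then each example $w$ has a \emph{threshold} $\theta_w\in\{0,\dots,n-1,\infty\}$ such that $w_{\ge t}\models\psi$ iff $t<\theta_w$. So there are at most $(n+1)^{|E^+|+|E^-|}$ such sets $\ext\psi$. Starting from $\ext\top$, compute all sets reachable by steps
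\begin{equation}\label{eq:step}
\ext\psi\ \longmapsto\ \ext{\Diamond(\beta\land\nxt^{\ell}\psi)},
\end{equation}
where $\beta$ is one of our blocks and $\ell$ is its span. The right-hand side is computable from $\beta$ and $\ext\psi$. Accept if $\beta\land\nxt^\ell\psi$ separates $E$ for some reachable $\ext\psi$ and some such $\beta$. For boundedly many examples, this takes polynomial time.

\medskip\noindent
\textbf{Lower bounds.}
Let $\varphi$ be a CNF with variables $x_1,\dots,x_r$, $r\ge1$, whose clauses $C$ are sets of literals.

\begin{lemma}\label{lem:oneneg}
QBE with one negative example is \NP-hard for every $\Q$ with $\Qp[\Diamond]\subseteq\Q\subseteq\Q[\Us]$.
\end{lemma}
\begin{proof}
Take the literals as atoms, and let $V_i=\{x_i,\bar x_i\}$ and $\Sigma=V_1\cup\dots\cup V_r$. The positive examples are
\[
u=\emptyset\,V_1\dots V_r,\qquad u'=\emptyset\,(\emptyset\,\Sigma)^r,\qquad u_C=\emptyset\,(C\,\Sigma)^{r-1}C\quad\text{for each clause $C$},
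\]
and the negative example is
\[
v=(\Sigma\setminus V_1)^{r+1}\dots(\Sigma\setminus V_r)^{r+1}.
\]
Literals $l_1\in V_1,\dots,l_r\in V_r$ occur at increasing positions of $u_C$ iff some $l_i$ is in $C$. Indeed, there are only $r-1$ copies of $\Sigma$; conversely, $l_i\in C$ can use the $i$th copy of $C$ while the others use the copies of $\Sigma$.

Suppose the assignment $l_1,\dots,l_r$ satisfies $\varphi$. Then $\Diamond(l_1\land\Diamond(l_2\land\dots\land\Diamond l_r))$ holds in all positive examples. It fails in $v$: by induction on $i$, a match would have to place $l_i$ after the factor $(\Sigma\setminus V_i)^{r+1}$, which is impossible for $i=r$.

Conversely, let $\varkappa_0\in\Q[\Us]$ be a separator. We construct queries $\varkappa_1,\dots,\varkappa_r$ and, in each positive example $w$, positions $0=t_0(w)<\dots<t_r(w)$ such that
\begin{itemize}
\item[(a)] $\varkappa_i$ is true at $t_i(w)$ in each positive $w$, and false at $i(r+1)$ in $v$;
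\item[(b)] if $i>0$, then $\varkappa_i$ has a conjunct $l_i\in V_i$.
\end{itemize}
Then $l_1,\dots,l_r$ occur at increasing positions of every $u_C$, and so satisfy $\varphi$. Note that (a) and (b) force $t_i(u)=i$ and make $t_i(u')$ even.

Given $\varkappa_i$ with $i<r$, let $y=i(r+1)$ and take a conjunct of $\varkappa_i$ that is false in $v_{\ge y}$. As $u[i]\subseteq\Sigma\setminus V_{i+1}=v[y]$, it has the form $\lambda\U\varkappa_{i+1}$. Its witnesses in the positive examples give the positions $t_{i+1}(w)$. Thus $\varkappa_{i+1}$ is true in $u_{\ge t}$, where $t=t_{i+1}(u)>i$. It is false in $v_{\ge y+1}$, for otherwise $1$ would be a witness in $v_{\ge y}$.

The word $v_{\ge y+1}$ begins with $r$ copies of $\Sigma\setminus V_{i+1}$. So it contains $u_{\ge t}$ letter by letter, except possibly for atoms of $V_{i+1}$ in the first letter. By monotonicity, a conjunct of $\varkappa_{i+1}$ that fails in $v_{\ge y+1}$ must be an atom $l_{i+1}\in V_{i+1}$. This gives (b).

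Now $t_i(u')$ and $t_{i+1}(u')$ are both even, so $\lambda$ holds at an empty letter between them. Since $\lambda$ has depth $0$, it is equivalent to $\top$. Hence $\varkappa_{i+1}$ is false at all positions of $v$ after $y$, which gives (a).
\end{proof}

\begin{lemma}\label{lem:twopos}
QBE with two positive examples is \NP-hard for all three path classes. For $\Qp[\U]$, this holds even with one negative example.
\end{lemma}
\begin{proof}
We use atoms $T$, $F$, $G$ and write assignments as $a_1\dots a_r$ with $a_i\in\{T,F\}$. For a clause $C$, let $b_C$ be the sequence of $r$ subsets of $\{T,F\}$ whose $i$th member contains $T$ iff $x_i\notin C$, and $F$ iff $\bar x_i\notin C$. An assignment falsifies $C$ iff each $a_i$ lies in the $i$th letter of $b_C$. The positive examples are
\[
u=\emptyset\,\{T,F\}^r,\qquad u'=\emptyset^{2r+1}(\{T,G\}\{F,G\})^r.
\]
The negative examples are the words $v_C=\emptyset^r\,b_C$ for the first claim, and their concatenation $v$ for the second.

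Suppose $a_1\dots a_r$ satisfies $\varphi$. For $\lambda\in\{\top,G\}$, the query
\[
\varkappa_\lambda=\Diamond(a_1\land(\lambda\U(a_2\land\dots\land(\lambda\U a_r)\dots)))
\]
holds in $u$ and $u'$. A match of $\varkappa_\top$ in $v_C$ would place $a_1,\dots,a_r$ on the $r$ letters of $b_C$. A match of $\varkappa_G$ in $v$ would place them consecutively, as $G$ does not occur in $v$, and so again on some $b_C$. In both cases the assignment would falsify $C$. So $\varkappa_\top\in\Qp[\Diamond]$ fails in every $v_C$, and $\varkappa_G\in\Qp[\U]$ fails in $v$.

Suppose $\varphi$ is unsatisfiable, and let a query~\eqref{eq:path} hold in $u$ and $u'$. We show that it holds in some $v_C$ and in $v$. The only atoms common to $u$ and $u'$ are $T$ and $F$, and they never share a letter of $u'$. So each $\rho_i$ is $\emptyset$, $\{T\}$ or $\{F\}$. As $\lambda\U\top\equiv\top$, we may assume $\rho_k\ne\emptyset$. The match in $u$ then gives $\rho_0=\emptyset$ and $k\le r$.

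Let $i$ be least with $\rho_i\ne\emptyset$. A match in $u'$ has $t_i>2r$, and $t_1,\dots,t_{i-1}$ miss one of the $r$ pairs $\{1,2\},\dots,\{2r-1,2r\}$. So some $\lambda_j$ with $j\le i$ holds at both positions of that pair. These two letters have no atom in common, whence $\lambda_j=\top$.

Choose an assignment with $\rho_j\subseteq\{a_1\},\dots,\rho_k\subseteq\{a_{k-j+1}\}$. It falsifies some clause $C$. In $v_C$, and likewise in $v$, match the empty sets $\rho_0,\dots,\rho_{j-1}$ at $0,\dots,j-1$, and match $\rho_j,\dots,\rho_k$ on the first letters of $b_C$. All steps have length one, except possibly the $j$th, whose guard is $\top$.
\end{proof}

Lemma~\ref{lem:oneneg} gives the lower bounds in the last column of Table~\ref{tab:free}, and Lemma~\ref{lem:twopos} gives the others. This completes the proof of Theorem~\ref{thm:main}.

\section{QBE with Horn Ontologies}\label{sec:horn}

A \emph{Horn ontology} $\TO$ is a finite set of axioms $H_1\land\dots\land H_k\to H_{k+1}$, where $H::=A\mid\bot\mid\nxt H\mid\Box H$ and $\Box$ means `at all later times'. A \emph{model} of $\TO$ and $\D$ is a word that contains $\D$ letter by letter and satisfies the axioms at every position. Under $\TO$, a query holds in $\D$ if it holds in all these models.

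\begin{proposition}\label{prop:can}
If $\TO$ and $\D$ have a model, then they have a least model $\C$. If $m$ exceeds all timestamps in $\D$, then $\C_{\ge m}$ uses only atoms of $\TO$ and has at most $2^{|\TO|}$ suffixes. Existence of $\C$ and the condition $A\in\C[t]$ are decidable in polynomial space for binary $t$, and in polynomial time for fixed $\TO$ and unary $t$.
\end{proposition}
\begin{proof}
Let $\C$ be the letterwise intersection of all models. By induction, $H$ holds at a position of $\C$ iff it holds there in all models. So $\C$ is the least model, and atoms outside $\TO$ occur in it only as in $\D$.

The \emph{type} of a position is the set of subformulas of the $H_i$ in $\TO$ that are true there. Two positions $s<t$ in $[m,m+2^{|\TO|}]$ have the same type. The type of a position is determined by its letter and the type of the next position. Hence replacing the suffix $\C_{\ge s}$ by $\C_{\ge t}$, or $\C_{\ge t}$ by $\C_{\ge s}$, yields a model. By minimality, each of these two suffixes contains the other, so they are equal.

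Finally, the models of an \LTL-formula are recognised by a B\"uchi automaton whose states have polynomial size, and whose transitions and initial and accepting states can be tested in polynomial space~\cite{VW94}. We have $A\notin\C[t]$ iff the automaton for $\TO$ accepts a word that contains $\D$ and omits $A$ at $t$. This is a nonemptiness test for its product with a position counter, which gives both bounds. Existence of a model is tested in the same way.
\end{proof}

If a negative example has no model, then $E$ is not separable. A positive example with no model can be dropped. By monotonicity, all other examples can be replaced by their least models. Then (S) holds with $n=m+2^{|\TO|}$, where $m$ is again the largest timestamp plus one. Two words in $S$ are equal iff their first $n^2$ letters agree. So $S$, with its first letters and the map $w\mapsto w_{\ge1}$, can be tabulated in exponential time, and in polynomial time for fixed $\TO$.

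\begin{theorem}[{\cite[Theorem~12]{FKRSWZ23}}]
The upper bounds in Table~\ref{tab:free} hold under every fixed Horn ontology. Hence the table describes the data complexity of QBE under Horn ontologies.
\end{theorem}
\begin{proof}
Only (D) remains to be checked. Let $K$ be the finite set of words over the atoms of $\TO$ that have at most $2^{|\TO|}$ suffixes. For each subset of $K$ defined by a $\Q$-query, fix one such query. Let $c$ be the largest depth of these queries; it does not depend on $E$. In a separator, the arguments of an operator at nesting level $m$ are evaluated only on $K$. Replace each such argument of positive depth by the fixed query that agrees with it on $K$. The result is a separator in $\Q$ of depth at most $d=m+c$.
\end{proof}

\begin{theorem}[{\cite[Table~2]{FKRSWZ23}}]
All bounds in Table~\ref{tab:horn} hold.
\end{theorem}
\begin{proof}
\textbf{$\U$-queries.} The relations $\sep_e$ grow with $e$, and Lemma~\ref{lem:rec} computes each from the previous one. So they stabilise after at most as many rounds as there are pairs $(X,v)$. For $\Q[\Us]$ we need only $|X|\le|E^+|$, which leaves exponentially many pairs and functions $f$. For $\Q[\U]$ there are doubly exponentially many. For $\Qp[\U]$, guess~\eqref{eq:path} from the inside out, storing only $\ext\psi$ for the current tail $\psi$. This takes exponential space, and Savitch's theorem applies.

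\smallskip\noindent
\textbf{$\nxt\Diamond$-queries.} For the path classes, guess a sequence of steps~\eqref{eq:step}. Store $\ext\psi$ by its thresholds, and a saturated block by its positions $t_w$ and span $\ell$, all in binary. To bound $\ell$, let $p\le n^{|E^+|+|E^-|}$ be the product of the periods of the examples. Then $w_{\ge i+p}=w_{\ge i}$ for all $w\in S$ and $i\ge n$. So if $\ell\ge n+2p$, decreasing the span by $p$ does not change $\ext{\beta\land\nxt^\ell\psi}$. Thus all numbers have polynomially many bits. By Proposition~\ref{prop:can}, each step and the final test take polynomial space.

For the branching classes, Lemma~\ref{lem:chain} shows that $E$ is separable iff each negative example is separated from $E^+$ by a chain, with blocks of span $0$ in the case of $\Q[\Diamond]$. The same search finds such chains if we omit the operators $\nxt^{\ell}$ from~\eqref{eq:blocks} and~\eqref{eq:step}.

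\smallskip\noindent
\textbf{\PSpace-hardness.} Take a deterministic polynomial-space Turing machine and an input. Let the atom $A_{i,a}$ say that cell $i$ has content $a$, which includes the state if the head is there. Let $\D$ describe the initial configuration at time $0$. The axioms are $A_{i-1,a}\land A_{i,b}\land A_{i+1,c}\to\nxt A_{i,\delta(a,b,c)}$ for the local update rule $\delta$, axioms $A\to\nxt A$ for the two end markers, and $A_{i,a}\to\bot$ whenever $a$ contains the rejecting state. For a fresh atom $B$, the pair $(\{\{B(0)\}\},\{\D\})$ is separable, namely by $B$, iff $\TO$ and $\D$ have a model. This happens iff the machine does not reject.

\smallskip\noindent
\textbf{\NExpTime-hardness.} Satisfiability of a 3CNF is \NExpTime-hard when the numbers of variables and clauses are given in binary, together with a circuit that computes the $j$th clause from binary $j$~\cite{PY86,Papadimitriou94}. Consider the words $u$, $u'$, $v$ of Lemma~\ref{lem:twopos} for such a formula. Choose a polynomially bounded $z$ so that their letters from position $2^z-1$ on are empty. For each of these words $w$, the letter $w[t]$ is computable in polynomial time from binary $t$ and the input. So we can build in polynomial time a \textsc{nand}-circuit that maps a $z$-bit number $t$ to $w[t]$ and $\min(t+1,2^z-1)$.

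Take the three circuits to be disjoint. For each gate or input $g$ and $b,\pi\in\{0,1\}$, introduce an atom $g^b_\pi$, read as `$g$ has value $b$ and the time has parity $\pi$'. The axioms, for all $a,b,\pi\in\{0,1\}$, are
\begin{align*}
g^a_\pi\land h^b_\pi&\to o^{1-ab}_\pi &&\text{if gate $o$ has inputs $g$ and $h$},\\
o^b_\pi&\to\nxt g^b_{1-\pi} &&\text{if $o$ outputs a bit of $\min(t+1,2^z-1)$ and $g$ is the matching input bit},\\
o^1_\pi&\to A &&\text{if $o$ outputs whether $A\in w[t]$, for $A\in\{T,F,G\}$}.
\end{align*}
The data instance for $w$ consists of the facts $g^0_0(0)$ for the inputs $g$ of its circuit.

The three least models are $u$, $u'$ and $v$ with auxiliary atoms added, which queries may also use. However, no auxiliary atom occurs in two of the models or at two consecutive positions. So $T$ and $F$ are still the only atoms common to the positive examples, and consecutive letters at positions $1,\dots,2r$ of the second one are still disjoint. The proof of Lemma~\ref{lem:twopos} therefore applies unchanged: the examples are $\Qp[\U]$-separable iff the formula is satisfiable.
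\end{proof}

\section{Conclusions}

We have proved both complexity tables of~\cite{FKRSWZ23} by working directly with the suffixes of the examples. That paper also has two theorems on non-Horn ontologies, which we have not addressed. The tables place no bound on the number of atoms. Lemma~\ref{lem:twopos} needs only three, whereas Lemma~\ref{lem:oneneg} uses one per literal; for hardness over a fixed signature, see~\cite{FKRSWZ23,JRWZ24}. The gaps for $\Q[\Us]$ and $\Q[\U]$ remain, and closing them amounts to determining the exact cost of the recursion in Lemma~\ref{lem:rec}.

\end{document}
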